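\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hy}{{\mathbb H}^{3}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1 }{\em #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{The threshold for compressing totally geodesic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every surgery on the figure eight knot, all but finitely many closed, immersed, totally geodesic surfaces compress. For any cusped hyperbolic $3$-manifold, we determine the slope length at which such a surface stops compressing, up to an additive error of $2+o(1)$ which is optimal in general.
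\end{abstract}

\section{Introduction}

Let $M$ be a compact, orientable, irreducible $3$-manifold bounded by a torus, and let $M(\alpha)$ be the result of Dehn surgery along a slope $\alpha$. A closed, embedded, incompressible surface which is not joined to $\partial M$ by an essential annulus compresses in at most three of the manifolds $M(\alpha)$ \cite{CGLS}, \cite{Wu1}.

Immersed surfaces behave differently. If $M$ is hyperbolic, a closed totally geodesic surface still compresses in only finitely many surgeries (\cite{Bt}, see also \cite{Wu2}), and their number is bounded in terms of the genus \cite{Wu3}. However, Leininger \cite{L} proved that when $4\mid p$ and $3\nmid p$, infinitely many non-commensurable closed totally geodesic surfaces in the figure eight knot complement $M_8$ compress in $M_8(\frac pq)$. Jaipong \cite{J} used that construction to find surfaces which compress in arbitrarily many surgeries, answering a question of Wu. As far as we know these are the strongest results which produce compressions. Both concern a sparse family of surfaces, obtained from explicit words in the knot group.

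Here we treat all slopes and all surfaces. A totally geodesic surface in $M_8$ has a discriminant $D\in\frac13\Z$ (Section 4); for the surface associated to the circle $|z|^2=D$, with $D$ an integer, it is $D$. The slope $\frac pq$ has length $L=\sqrt{p^2+12q^2}$ on the maximal cusp. Our main theorem compares these two numbers.

\stm{Theorem 6.3.1}{Let $S$ range over the closed totally geodesic surfaces in $M_8$ and $\frac pq$ over all slopes, with $D$ and $L$ as above.
\begin{enumerate}
\item If $L\le 2\sqrt D$, then $S$ compresses in $M_8(\frac pq)$.
\item If $L\ge30$ and $L>2\sqrt D+2+30/L$, then $S$ is incompressible in $M_8(\frac pq)$.
\item Fix $\epsilon>0$. The slopes for which some $S$ with $L\ge 2\sqrt D+\epsilon$ compresses have finitely many accumulation points in $\R\cup\{\infty\}$, and none of these is irrational.
\item There is a sequence of pairs $(S,\frac pq)$ such that $S$ compresses in $M_8(\frac pq)$ and $L-2\sqrt D\to\frac12$.
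\end{enumerate}}

So the threshold is $2\sqrt D+o(1)$ along slopes converging to an irrational number, but the converse of (1) is false, even asymptotically. For the slope $\frac{20}7$, the smallest discriminant produced in \cite{L} is $216733332353$. The theorem shows that every closed surface with $D\ge247$ compresses, and that none with $D\le202$ does.

\stm{Corollary 6.3.2}{For every slope $\frac pq$, fewer than $3L^2$ commensurability classes of closed totally geodesic surfaces in $M_8$ remain incompressible in $M_8(\frac pq)$, and at least $(\frac1{12}-o(1))L^2$ do as $L\to\infty$. A closed totally geodesic surface of discriminant $D$ compresses for $(\frac{2\sqrt3}{\pi}+o(1))D$ slopes as $D\to\infty$.}

Arithmetic is used only to compute how far a surface reaches into the cusp. In any cusped hyperbolic $3$-manifold, normalize the cusp to be covered by the horoball of height $1$ at $\infty$, and let $R$ be the largest Euclidean radius of a lift of $S$. We show that $S$ compresses if $L\le2R$, and is incompressible if $L\ge 30$ and $L>2R+2+30/L$ (Corollary 6.1.2). By comparison, the $2\pi$ theorem applied to a cusp missing $S$, as in \cite{Wu3}, gives incompressibility for $L>2\pi\max(R,1)$. Our estimate holds for surgery on several cusps, and in that generality $2+30/L$ cannot be replaced by $2+2/L$ (Theorem 6.4.2). It is a special case of a result on all geometrically finite subgroups (Theorem 6.1.1), where the disk of radius $2R$ is replaced by the set of chords of the limit set.

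The finiteness in Corollary 6.3.2 does not even require that the quotient come from a surgery.

\stm{Theorem 6.4.1}{Let $\Hy/\Gamma$ be a hyperbolic $3$-manifold of finite volume and $N\ne1$ a normal subgroup of $\Gamma$. Only finitely many commensurability classes of finite area totally geodesic surfaces have fundamental group injecting into $\Gamma/N$.}

We do not give a complete criterion inside the window of width $2+30/L$, and the hypothesis $L\ge30$ has not been optimized. For $M_8$ itself, we show only that the upper limit of $L-2\sqrt D$ over compressing pairs lies between $\frac12$ and $2$.

The compressions come from commutators, together with the argument of Susskind and Swarup \cite{SS} on intersections of limit sets. Incompressibility comes from a Greendlinger lemma for Dehn surgery. Such lemmas are known with unspecified constants \cite{DGO}, \cite{GMS}, and our induction is modeled on the windmill arguments of \cite{DGO} and \cite{CMM}. What is new in Section 5 is the sharp constant.

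Sections 2, 3 and 4 contain the background on surgery, hyperbolic geometry and Hermitian forms. Section 5 studies normal subgroups. In Section 6 we prove the results above and give some related ones.

\section{Dehn surgery and incompressible surfaces}

Throughout, $M=\Hy/\Gamma$ is an orientable hyperbolic $3$-manifold of finite volume, so that $\Gamma\subset PSL_2(\C)$ is a torsion free lattice. Let $E_1,\dots,E_s$ be horoball neighborhoods of some of the cusps, with disjoint, embedded interiors, and choose a slope $\alpha_i$ on each $\partial E_i$. We write $M(\alpha)$ for the manifold obtained by surgery along all the $\alpha_i$, and $L$ for the least of their Euclidean lengths. Then $\pi_1(M(\alpha))=\Gamma/N_\alpha$, where $N_\alpha$ is the normal closure of the $\alpha_i$.

An immersed incompressible surface in $M$, with fundamental group $H\subset\Gamma$, {\em compresses} in $M(\alpha)$ if $H\cap N_\alpha\ne1$. Otherwise it is {\em incompressible} in $M(\alpha)$. Since $\Gamma$ is torsion free, this is unaffected by passing to a finite index subgroup of $H$, or to a conjugate. It therefore depends only on the commensurability class of $H$ in $\Gamma$.

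\section{Hyperbolic geometry}

\subsection{Horoballs}

We work in the upper half space $\{(z,t)\mid z\in\C,\ t>0\}$. Let $\cP_i\subset\widehat\C$ be the set of centers of horoballs covering $E_i$, let $\cP=\bigcup\cP_i$, and let $B_c$ be the horoball centered at $c\in\cP$.

For one $c$ in each $\cP_i$, choose a M\"obius transformation $\pi_c$ taking $B_c$ to $\{t\ge1\}$, and put $\pi_{gc}=\pi_cg^{-1}$ for $g\in\Gamma$. The resulting {\em coordinate at $c$} is well defined up to translation. In it, $\alpha_i$ is represented by an element $\sigma_c\in\Gamma$ which is translation by a number $\xi_i\in\C$, with $|\xi_i|\ge L$. We have $g\sigma_cg^{-1}=\sigma_{gc}$, and the $\sigma_c$ generate $N_\alpha$.

For $z,z'\ne c$ and $a,b\in\cP$ define
$$d_c(z,z')=|\pi_c(z)-\pi_c(z')|,\qquad \lambda(a,b)=e^{d(B_a,B_b)/2}\ge 1\ \ (a\neq b),\qquad\lambda(a,a)=0 .$$
Both are $\Gamma$-invariant. Modulo the stabilizer of $a$, only finitely many $b$ have $\lambda(a,b)$ below a given bound. In particular, the values of $\lambda(a,\cdot)$ form a closed discrete set.

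In the coordinate at $c$, the horoball $B_a$ has diameter $\lambda(c,a)^{-2}$. Horoballs of diameters $h,h'$ with centers $d$ apart are at distance $\log(d^2/hh')$. Hence
\begin{equation}\label{lam}
d_c(a,b)=\frac{\lambda(a,b)}{\lambda(c,a)\lambda(c,b)}\qquad(a,b\in\cP\setminus\{c\}).
\end{equation}
For distinct $b,c\in\cP$, the change of coordinates has the form
\begin{equation}\label{change}
\pi_b(z)-\pi_b(c)=\frac{-1}{y^2(\pi_c(z)-\pi_c(b))},\qquad |y|=\lambda(b,c),
\end{equation}
where $y$ is the lower left entry of $\pi_b\pi_c^{-1}$. This gives an exact version of Behrstock's inequality \cite{Be}:
\begin{equation}\label{beh}
d_c(b,z)\,d_b(c,z)=\lambda(b,c)^{-2}\le1\qquad(z\ne b,c).
\end{equation}

\subsection{Geometrically finite groups}

Let $H\subset\Gamma$ be non-elementary and geometrically finite, with limit set $\Lambda(H)$. We need two standard facts \cite{Bo}. First, each point of $\Lambda(H)$ is either a conical limit point or a parabolic fixed point of $H$, and not both. Second, $H$ acts cocompactly on the set of points which lie within a given distance of the convex hull of $\Lambda(H)$ and project into a given compact subset of $M$.

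The {\em chord set} of $H$ at $E_i$ is
$$K_i(H)=\{\pi_c(z)-\pi_c(z')\mid c\in\cP_i,\ z,z'\in\Lambda(H)\setminus\{c\}\}\subset\C .$$
It does not depend on the slopes. We will use a theorem of Hopf \cite{Ho}: if $v$ is a difference of two points of a compact connected subset of $\C$, then so is $v/k$ for each integer $k\ne0$.

\subsection{Fuchsian groups}

For a circle $\cC\subset\widehat\C$, let $Stab_\Gamma(\cC)$ be the subgroup preserving $\cC$ and each of its sides. If it has finite co-area, we obtain an orientable, immersed, totally geodesic surface $S$ in $M$. Commensurability classes of such surfaces correspond to $\Gamma$-orbits of such circles. The surface is closed exactly when $\cC$ contains no parabolic fixed point of $\Gamma$.

If $S$ is closed, let $R_i(S)$ be the largest radius of a circle $\pi_c(\cC)$ with $c\in\cP_i$. The maximum exists, because $\log R_i(S)$ is the greatest signed depth which the compact surface $S$ reaches in $E_i$. The chord set of $Stab_\Gamma(\cC)$ at $E_i$ is then the closed disk of radius $2R_i(S)$ about $0$.

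The following consequence of the equidistribution theorem of Mozes and Shah \cite{MS} (see also \cite{BFMS}) is needed only for Theorem 6.4.1.

\stm{Theorem 3.3.1}{A nonempty open set of circles meets all but finitely many of the $\Gamma$-orbits of circles whose stabilizers have finite co-area.}

\section{Arithmetic manifolds}

\subsection{Hermitian forms}

Let $\cO$ be the ring of integers of an imaginary quadratic field, and suppose that $\Gamma$ has finite index in $PSL_2(\cO)$. The circles whose stabilizers have finite co-area are the zero sets, in the coordinate $z=x/y$, of the indefinite Hermitian forms
$$f(x,y)=a|x|^2+2\re(Bx\bar y)+c|y|^2$$
defined over that field \cite{M}, \cite{MR}. The surface is closed if and only if $f$ has no nontrivial zero in $\cO^2$.

Scale $f$ so that its values on $\cO^2$ are integers with greatest common divisor $1$. This determines $f$ up to sign, and we call $D=|B|^2-ac>0$ the {\em discriminant}. For $g\in SL_2(\cO)$, the circle $g^{-1}\cC$ is the zero set of $f\circ g$, which has the same discriminant. Its radius is therefore
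\begin{equation}\label{rad}
\sqrt D\,/\,|f(g e_1)|,\qquad e_1=(1,0).
\end{equation}

\subsection{The figure eight knot group}

Let $\omega=e^{2\pi i/3}$ and $\cO_3=\Z[\omega]$. By \cite{Ri}, $M_8=\Hy/\Gamma_8$, where $\Gamma_8$ is the subgroup of index $12$ in $PSL_2(\cO_3)$ generated by the two meridians $\mat1101$ and $\mat10{-\omega}1$. The horoball $\{t\ge1\}$ covers the maximal cusp, the stabilizer of $\infty$ consists of the translations by $\Z+2\sqrt{-3}\,\Z$, and the slope $\frac pq$ is translation by
$$\xi=p+2q\sqrt{-3},\qquad|\xi|^2=p^2+12q^2 ;$$
see \cite{T}. (The discriminant used in \cite{L} is $D$ if $B\in\cO_3$, and $9D$ otherwise.)

The next normal form is classical in nature; compare \cite{MR}.

\stm{Lemma 4.2.1}{A closed totally geodesic surface $S$ in $M_8$ of discriminant $D$ has $R(S)=\sqrt D$. Either $D$ is a positive integer, or $D\in\{\frac43,\frac73,\dots\}$. A given $D$ belongs to at most $4$ commensurability classes in the first case and at most $8$ in the second. Every positive integer $D\equiv2\pmod 3$ occurs.}

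\pf We first show that $f$ represents $1$ or $-1$. For each prime $\ell$ there is a vector $v$ with $f(v)$ prime to $\ell$, and $f(uv)=u\bar uf(v)$. The norm maps the units of $\cO_3\otimes\Z_\ell$ onto $\Z_\ell^*$ if $\ell\ne3$, and onto $1+3\Z_3$ if $\ell=3$. So, after a change of sign, $f$ represents $1$ over every $\Z_\ell$. A nondegenerate indefinite integral quadratic form in at least four variables represents every nonzero integer which it represents over all the $\Z_\ell$ \cite[Chapter 9, Theorem 1.5]{Ca}. Hence $f(v)=1$ for some $v\in\cO_3^2$.

The vector $v$ is primitive and $M_8$ has one cusp, so $v$ is a unit multiple of $ge_1$ for some $g\in\Gamma_8$. Now (\ref{rad}) gives $R(S)=\sqrt D$, and
$$f\circ g=|x-z_0y|^2-D|y|^2 .$$
Since the values are integers, $z_0\in\frac1{\sqrt{-3}}\cO_3$ and $|z_0|^2-D\in\Z$. Modulo $\Z+2\sqrt{-3}\,\Z$ there are $12$ choices of $z_0$. The four in $\cO_3$ give $D\in\Z$, and the other eight give $D\in\frac13+\Z$. The surface is closed if and only if $D$ is not a norm from $\Q(\sqrt{-3})$. Finally, $\frac13$ is a norm, and no integer congruent to $2$ modulo $3$ is one. \done

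\section{Normal subgroups}

\subsection{Limit sets}

All of our compressions come from the following lemma.

\stm{Lemma 5.1.1}{Let $H\subset\Gamma$ be non-elementary and geometrically finite, and let $n\ne1$ lie in a normal subgroup $N$ of $\Gamma$. Suppose that $z$ and $nz$ both lie in $\Lambda(H)$. If $n$ is parabolic, suppose also that $nz\ne z$. Then $H\cap N\ne1$.}

\pf Assume that $H$ injects into $\Gamma/N$.

Suppose first that $z$ is a parabolic fixed point of $\Gamma$. Then $z$ and $nz$ are not conical, so they are fixed by parabolics $h$ and $h'$ of $H$ respectively. The elements $h$ and $n^{-1}h'n$ commute. Hence $h$ and $h'$ commute in $\Gamma/N$, and therefore in $H$. This forces $nz=z$, so $n$ is parabolic, contrary to the hypothesis.

Otherwise $z$ is conical for $\Gamma$, and a ray ending at $z$ contains points $x_j\to z$ which project into a compact subset of $M$. The ray stays within bounded distance of the convex hulls of both $\Lambda(H)$ and $\Lambda(n^{-1}Hn)$. Fix $o\in\Hy$. By Section 3.2 there are $h_j\in H$ and $h_j'\in n^{-1}Hn$ such that $h_jo$ and $h_j'o$ are within bounded distance of $x_j$. By discreteness, we may pass to a subsequence along which $h_j^{-1}h_j'$ is constant. Then
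$$\gamma_j=h_jh_1^{-1}=h_j'h_1'^{-1}\in H\cap n^{-1}Hn,\qquad\gamma_jo\to z .$$
The commutator $n\gamma_jn^{-1}\gamma_j^{-1}$ lies in $H\cap N$, so it is trivial. Thus $nz=\lim\gamma_jno=z$, and $n$ is loxodromic. Its centralizer is infinite cyclic and contains some $\gamma_j\ne1$. A nontrivial power of $\gamma_j$ then lies in $H\cap N$, which is a contradiction. \done

\subsection{A projection estimate}

For the rest of Section 5 we assume $L\ge30$ and fix $c_0\in\cP$. Let $W\subset\Gamma$ be a subgroup, and let $X\subset\cP$ be a $W$-invariant set containing $c_0$, with $\sigma_e\in W$ for all $e\in X$. We call $(W,X)$ {\em admissible} if
\begin{itemize}
\item[(G)] for any distinct $x,x'\in Wc_0$ there are $e\in X\setminus\{x,x'\}$ and $k\ne0$ with $d_e(x',\sigma_e^kx)\le3$.
\end{itemize}
For $a\in\cP$, put $r(a)=\min\{\lambda(a,x)\mid x\in Wc_0\}$. This function is $W$-invariant.

\stm{Lemma 5.2.1}{Let $(W,X)$ be admissible. Let $c\in\cP\setminus Wc_0$, let $x_0\in Wc_0$ satisfy $\lambda(c,x_0)=r(c)$, and let $a\in\cP\setminus\{c\}$. Then there are $b\in(X\cup\{a\})\setminus\{c\}$ and $x\in Wc_0$ such that
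$$d_c(a,b)\le\frac{5.5}L,\qquad d_c(b,x)\le\frac{r(b)}{\lambda(b,c)\,r(c)},$$
and either $d_c(x,x_0)\le7.5/L$, or else $c\in X$ and $d_c(x,\sigma_c^kx_0)\le3$ for some $k$.}

\pf Put $T=L/5\ge6$ and $a_0=a$. Given $a_i$, choose if possible $a_{i+1}\in X\setminus\{c,a_i\}$ with $d_{a_{i+1}}(c,a_i)>T$. By (\ref{lam}), $\lambda(c,a_i)>T\lambda(c,a_{i+1})$, so the process stops at some $b=a_m$. Then
\begin{equation}\label{vis}
d_e(c,b)\le T\quad\mbox{for all }e\in X\setminus\{b,c\}.
\end{equation}
Moreover $\lambda(c,a_{i+1})\ge T^{m-i-1}$, so (\ref{beh}) gives
$$d_c(a,b)\le\sum_{i<m}\frac1{T\,\lambda(c,a_{i+1})^2}\le\frac T{T^2-1}\le\frac{5.5}L .$$

Choose $x\in Wc_0$ with $\lambda(b,x)=r(b)$. If $b\in X$ and $b\ne x$, we may replace $x$ by any $\sigma_b^ix$, and we do so to minimize $d_b(c,x)$. As $\lambda(c,x)\ge r(c)$, the bound on $d_c(b,x)$ follows from (\ref{lam}).

If $x=x_0$ we are finished. If not, (G) provides $e\in X\setminus\{x_0,x\}$ and $k\ne0$ with $d_e(x,\sigma_e^kx_0)\le3$. If $e=c$ we have the second alternative, so assume $e\ne c$.

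Identify points with their coordinates at $e$. Translate and rotate so that $x_0=0$ and $\sigma_e^k$ is translation by $|k|L_e$, where $L_e\ge L$ is the translation length of $\sigma_e$. Then $\re x\ge L_e-3$. We have $\lambda(c,x_0)\le\lambda(c,\sigma_e^ix_0)$ and $\lambda(e,x_0)=\lambda(e,\sigma_e^ix_0)$ for all $i$. By (\ref{lam}), $x_0$ is a point of $\langle\sigma_e\rangle x_0$ nearest to $c$. Hence $\re c\le L_e/2$, and
$$d_e(c,x)\ge L/2-3\ge2L/5 .$$
If $e\ne b$, the same reasoning shows that $x$ is a point of $\langle\sigma_e\rangle x$ nearest to $b$. So $\re b\ge L_e/2-3$, and $\re c\ge L_e/2-3-T$ by (\ref{vis}). If $e=b$, our choice of $x$ gives $\re c\ge L_e/2-3$ directly. In both cases
$$d_e(c,x_0)\ge L/2-3-T\ge L/5 .$$
By (\ref{beh}), $d_c(x,x_0)\le d_c(x,e)+d_c(e,x_0)\le2.5/L+5/L$. \done

\subsection{Elements of the normal closure}

\stm{Theorem 5.3.1}{Suppose $L\ge30$ and $1\ne n\in N_\alpha$. Then there are $c\in\cP$ and $k\ne0$ such that either $n=\sigma_c^k$, or $n$ is loxodromic and its fixed points $z_\pm$ satisfy
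$$d_c(z_+,\sigma_c^kz_-)\le2+30/L .$$}

\pf Consider the finite sets $Y\subset\cP$ such that $c_0\in Y$ and $n\in\langle\sigma_c\mid c\in Y\rangle$. Choose one which minimizes $\sum_{c\in Y}\lambda(c_0,c)$. List it as $c_0,c_1,\dots,c_m$ with $\lambda(c_0,c_j)$ nondecreasing, and set
$$W_j=\langle\sigma_{c_0},\dots,\sigma_{c_j}\rangle,\qquad X_j=W_j\{c_0,\dots,c_j\}.$$
We show by induction that $(W_j,X_j)$ is admissible. For $j=0$, (G) is vacuous. Suppose that $j<m$ and $(W,X)=(W_j,X_j)$ is admissible, and write $c=c_{j+1}$ and $\sigma=\sigma_c$.

We have $c\notin X$, since otherwise $c$ could be removed from $Y$. Replacing $c$ by $wc$, with $w\in W$, does not change the group generated. So minimality and the ordering of $Y$ give
\begin{equation}\label{min}
r(c)=\lambda(c,c_0),\qquad r(a)\le r(c)\ \mbox{ for all }a\in X\cup Wc .
\end{equation}
Lemma 5.2.1, with $x_0=c_0$, now shows that
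\begin{equation}\label{disk}
d_c(a,c_0)\le1+13/L\quad\mbox{for all }a\in(X\cup Wc)\setminus\{c\}.
\end{equation}
In particular no nontrivial $w\in W$ fixes $c$, as it would be a translation preserving the bounded set $\pi_c(X)$.

Let $A=\{z\mid d_c(z,c_0)\le1+15/L\}$, a disk of $d_c$-diameter $2+30/L\le3$. Suppose $1\ne w\in W$, $k\ne0$ and $z\in w\sigma^kA$. Then $w^{-1}c\in A$ and $w^{-1}z\in\sigma^kA$, so $d_{wc}(c,z)\ge L-3$. By (\ref{beh}) and (\ref{disk}),
\begin{equation}\label{pp}
d_c(z,wc)\le2/L\ \mbox{ for }z\in w\sigma^kA,\qquad\mbox{and hence}\qquad w\sigma^kA\subset A .
\end{equation}

By invariance, it suffices to check (G) for $(W_{j+1},X_{j+1})$ when $x=c_0$ and $x'=gc_0$ with $g\in W_{j+1}\setminus W$. Write
$$g=w_0\sigma^{k_1}w_1\cdots\sigma^{k_l}w_l,$$
where $l\ge1$, $k_i\ne0$, $w_i\in W$, and $w_1,\dots,w_{l-1}\ne1$. Since $X\subset A$, (\ref{pp}) gives $w_0^{-1}x\in A$ and $w_0^{-1}x'\in\sigma^{k_1}A$. So (G) holds with $e=w_0c$ and $k=k_1$. This completes the induction.

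Suppose now that $n$ is not conjugate to a power of any $\sigma_{c_j}$. Let $j+1$ be the least index such that $n$ is conjugate into $W_{j+1}$, and keep the notation above. After conjugating, we have
$$n=\sigma^{k_1}w_1\cdots\sigma^{k_l}w_l,\qquad l\ge1,\quad k_i\ne0,\quad1\ne w_i\in W .$$
By (\ref{pp}), $n^{-1}$ maps $A$ into itself and $n$ maps $\sigma^{k_1}A$ into itself. These closed disks are disjoint. So $n$ is loxodromic, with fixed points $z_-\in A$ and $z_+\in\sigma^{k_1}A$, and the estimate follows. \done

\noindent{\bf Remark 5.3.2: } In the last step, $z_-\in w_l^{-1}\sigma^{-k_l}A$ and $\sigma^{-k_1}z_+\in w_1\sigma^{k_2}A$, where $k_2$ means $k_1$ if $l=1$. Thus both points lie in sets of the form appearing in (\ref{pp}).

\section{Compressions}

\subsection{The threshold}

\stm{Theorem 6.1.1}{Let $H\subset\Gamma$ be non-elementary and geometrically finite.
\begin{enumerate}
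\item If $k\xi_i\in K_i(H)$ for some $i$ and some $k\ne0$, then $H\cap N_\alpha\ne1$.
\item If $L\ge30$ and $H\cap N_\alpha\ne1$, then $k\xi_i$ is within $2+30/L$ of $K_i(H)$ for some $i$ and some $k\ne0$. If $H$ is quasi-Fuchsian, one can take $k=1$.
\end{enumerate}}

\pf In (1) there are $c\in\cP_i$ and $z\in\Lambda(H)\setminus\{c\}$ with $\sigma_c^kz\in\Lambda(H)$, so Lemma 5.1.1 applies.

For (2), apply Theorem 5.3.1 to a nontrivial $n\in H\cap N_\alpha$, and let $c\in\cP_i$ and $k$ be as given there. If $n=\sigma_c^k$, then $\pi_c(\Lambda(H)\setminus\{c\})$ is invariant under translation by $k\xi_i$. Otherwise $z_\pm\in\Lambda(H)\setminus\{c\}$. In either case $\pi_c(\Lambda(H)\setminus\{c\})$ has a chord $v$ with $|v-k\xi_i|\le2+30/L$. If $\Lambda(H)$ is a Jordan curve, the ends of this chord lie on a compact arc in $\Lambda(H)\setminus\{c\}$. By Hopf's theorem $v/k\in K_i(H)$, and $|v/k-\xi_i|\le2+30/L$. \done

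The description of the chord set in Section 3.3 gives

\stm{Corollary 6.1.2}{A closed totally geodesic surface $S$ in $M$ compresses in $M(\alpha)$ if $|\xi_i|\le2R_i(S)$ for some $i$. It is incompressible in $M(\alpha)$ if $L\ge30$ and $|\xi_i|>2R_i(S)+2+30/L$ for all $i$.}

\subsection{Generic directions}

Suppose now that just one cusp is filled, and drop the index $i$. Conjugate $\Gamma$ so that $\infty\in\cP$ and $\pi_\infty$ is the identity. Then every $\pi_c$ lies in $\Gamma$. Only finitely many numbers of bounded modulus are lower left entries of elements of $\Gamma$, by Section 3.1.

\stm{Theorem 6.2.1}{Let $\epsilon>0$. Suppose that $\alpha^{(j)}$ is a sequence of slopes whose translations satisfy $|\xi^{(j)}|\to\infty$ and $\xi^{(j)}/|\xi^{(j)}|\to u$. Suppose that for each $j$, some closed totally geodesic surface $S_j$ with $2R(S_j)\le|\xi^{(j)}|-\epsilon$ compresses in $M(\alpha^{(j)})$. Then $y^2u^2\in\R$ for some lower left entry $y$ of an element of $\Gamma$ with $0<|y|\le3/\epsilon$.}

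\pf We suppress $j$ and take $L=|\xi|$ large. Implied constants depend only on $\epsilon$. Let $n\ne1$ be an element of $N_\alpha$ preserving a circle associated to $S$. It is loxodromic, and after conjugating we may use the notation of the last step in the proof of Theorem 5.3.1.

Since $d_c(z_+,z_-)\le L-\epsilon$, we have $d_c(z_-,\sigma^{-k_1}z_+)\ge\epsilon$. So one of the points $z_-$ and $\sigma^{-k_1}z_+$, which we call $z$, has $d_c(z,c_0)\ge\epsilon/2$. In the second case, translate the circle by $\sigma^{-k_1}$. By Remark 5.3.2, we obtain a circle $\cC$ associated to $S$ and points $z,z'\in\cC$ with
$$z\in w\sigma^kA\subset A,\qquad z'\in\sigma^{k'}A,\qquad1\ne w\in W,\quad k,k'\ne0 .$$

Apply Lemma 5.2.1 to $a=wc$, with $x_0=c_0$, to get a point $b$. By (\ref{pp}), $d_c(b,z)\le7.5/L$ and
$$\frac\epsilon2\le d_c(z,c_0)\le\frac{15}L+\frac{r(b)}{\lambda(b,c)\,r(c)} .$$
Together with (\ref{min}), this gives $\lambda(b,c)\le3/\epsilon$ and $r(b)\ge\epsilon\, r(c)/3$ for large $L$. It follows from (\ref{beh}) that
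\begin{equation}\label{far}
d_b(c,z)\to\infty,\qquad d_b(c,z')\to0 .
\end{equation}

\noindent{\bf Claim: } $d_b(z,\sigma_b^ic)=O(1)$ for some integer $i$.

If $b=a$, then $d_b(z,\sigma_b^kc)=d_c(w^{-1}z,\sigma^kw^{-1}c)\le3$. Otherwise $b\in X$, and $b\notin Wc_0$ because $r(b)>0$. Apply Lemma 5.2.1 with $b$ in the role of $c$, once to the point $a$ and once to the point $c$. By (\ref{min}), both points are within $d_b$-distance $3/\epsilon+4$ of a single $\langle\sigma_b\rangle$-orbit. So $d_b(a,\sigma_b^ic)=O(1)$ for some $i$. Also $w^{-1}b\in A$ and $w^{-1}z\in\sigma^kA$, so $d_a(b,z)\ge L-3$, and $d_b(a,z)\le1$ by (\ref{beh}). This proves the claim.

By (\ref{far}), $i\ne0$. Thus, in both of the coordinates $\pi_b$ and $\pi_c$, the chord from $z'$ to $z$ is within $O(1)$ of a nonzero multiple of $\xi$. In both coordinates $\cC$ has diameter at most $L$. So the multiples are $\pm\xi$, and the chords have length $L-O(1)$. Consequently, in both coordinates, the normal to $\cC$ at $z$ makes an angle $o(1)$ with the line $\R\xi$.

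On the other hand, (\ref{change}) shows that the derivative of $\pi_b\pi_c^{-1}$ at $\pi_c(z)$ is
$$y^2(\pi_b(z)-\pi_b(c))^2=y^2\xi^2(1+o(1)),\qquad|y|=\lambda(b,c)\le3/\epsilon .$$
It takes one normal line to the other, so the argument of $y^2\xi^2$ tends to $0$ modulo $\pi$. Passing to a subsequence on which $y$ is constant completes the proof. \done

\subsection{Compressions in $M_8(\frac pq)$}

\stm{Theorem 6.3.1}{Let $S$ range over the closed totally geodesic surfaces in $M_8$ and $\frac pq$ over all slopes. Let $D$ be the discriminant of $S$ and $L=\sqrt{p^2+12q^2}$.
\begin{enumerate}
\item If $L\le 2\sqrt D$, then $S$ compresses in $M_8(\frac pq)$.
\item If $L\ge30$ and $L>2\sqrt D+2+30/L$, then $S$ is incompressible in $M_8(\frac pq)$.
\item Fix $\epsilon>0$. The slopes for which some $S$ with $L\ge 2\sqrt D+\epsilon$ compresses have finitely many accumulation points in $\R\cup\{\infty\}$, and none of these is irrational.
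\item There is a sequence of pairs $(S,\frac pq)$ such that $S$ compresses in $M_8(\frac pq)$ and $L-2\sqrt D\to\frac12$.
\end{enumerate}}

\pf Parts (1) and (2) follow from Corollary 6.1.2 and Lemma 4.2.1.

For (3), a sequence of distinct slopes has $L\to\infty$. By Theorem 6.2.1, a limiting direction of the numbers $p+2q\sqrt{-3}$ lies on $\R\bar y$ or $\R\sqrt{-3}\,\bar y$, for some $y\in\cO_3$ with $0<|y|\le3/\epsilon$. These are finitely many lines, each spanned by an element of $\Q(\sqrt{-3})$, so each corresponds to a point of $\Q\cup\{\infty\}$.

For (4), let $q$ be a positive multiple of $3$, and put
$$p=-2q-1,\qquad D=4q^2-1,\qquad z_0=-2q\omega .$$
Then $\xi=4q\omega-1$ and $L^2=16q^2+4q+1$, so $L-2\sqrt D\to\frac12$. The circle $\cC$ of radius $\sqrt D$ about $z_0$ is the zero set of
$$f=|x|^2-2\re(\bar z_0x\bar y)+|y|^2 .$$
Since $D\equiv2\pmod3$, it gives a closed surface $S$, of discriminant $D$.

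The second generator of $\Gamma_8$ is conjugate in $\Gamma_8$ to the first or to its inverse. Hence $N_\alpha$ contains both
$$\sigma=\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\qquad\mbox{and}\qquad\sigma'=\begin{pmatrix}1&0\\\omega\xi&1\end{pmatrix}.$$
The circle $\sigma\cC$ has radius $\sqrt D$ and center $z_1=2q\omega-1$. The circle $\sigma'\cC$ is the zero set of
$$f(x,y-\omega\xi x)=m|x|^2-2\re(\bar z_2x\bar y)+|y|^2,$$
where $z_2=z_0+\overline{\omega\xi}=2q\omega-\bar\omega$ and $m=|z_2|^2-D=2q+2$. It has radius $\sqrt D/m$ and center $z_2/m$. Using $|z_1|^2=|z_2|^2=D+m$ and $|z_1-z_2|^2=3$, we find
$$\Big|z_1-\frac{z_2}m\Big|^2=D\Big(1-\frac1m\Big)^2+\frac{(m-1)^2+3}m .$$
As $(m-1)^2+3<4D$, this lies strictly between $D(1-\frac1m)^2$ and $D(1+\frac1m)^2$. So $\sigma\cC$ and $\sigma'\cC$ cross. Lemma 5.1.1, with $n=\sigma'^{-1}\sigma$, shows that $S$ compresses. \done

\stm{Corollary 6.3.2}{For every slope $\frac pq$, fewer than $3L^2$ commensurability classes of closed totally geodesic surfaces in $M_8$ remain incompressible in $M_8(\frac pq)$, and at least $(\frac1{12}-o(1))L^2$ do as $L\to\infty$. A closed totally geodesic surface of discriminant $D$ compresses for $(\frac{2\sqrt3}{\pi}+o(1))D$ slopes as $D\to\infty$.}

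\pf A surface which remains incompressible has $D<L^2/4$. By Lemma 4.2.1 there are fewer than $(4+8)L^2/4$ such classes. If $L\ge30$, each integer $D\equiv2\pmod3$ with $0<D<(L-3)^2/4$ gives a class which remains incompressible.

For a fixed surface, the compressing slopes include all those with $L\le2\sqrt D$, and all satisfy $L\le\max(30,2\sqrt D+3)$. The ellipse $p^2+12q^2\le4D$ has area $2\pi D/\sqrt3$, and coprime pairs, counted up to sign, have density $3/\pi^2$. \done

\subsection{Related results}

\stm{Theorem 6.4.1}{Let $\Hy/\Gamma$ be a hyperbolic $3$-manifold of finite volume and $N\ne1$ a normal subgroup of $\Gamma$. Only finitely many commensurability classes of finite area totally geodesic surfaces have fundamental group injecting into $\Gamma/N$.}

\pf Passing to the orientation cover if necessary, we may assume $\Gamma\subset PSL_2(\C)$. Fix $1\ne n\in N$, and let $U$ be the open set of circles $\cC$ which cross $n\cC$ transversely. If $n(z)=z+1$, then $U$ contains the circles of radius greater than $\frac12$. If $n(z)=\kappa z$, then $U$ contains the circle $|z-1|=\rho$ whenever
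$$\frac{|\kappa-1|}{|\kappa|+1}<\rho<\frac{|\kappa-1|}{\big||\kappa|-1\big|}.$$
Up to conjugacy these are the only cases, so $U\neq\emptyset$. By Theorem 3.3.1, all but finitely many classes are represented by a circle $\cC\in U$. There are then two points $z\in\cC$ with $nz\in\cC$, and Lemma 5.1.1 applies to at least one of them. \done

Next we show that the constant $2$ in Corollary 6.1.2, and hence in Theorems 5.3.1 and 6.1.1, is optimal, and that a term of order $1/L$ is needed.

\stm{Theorem 6.4.2}{For arbitrarily large $L$, there are a cusped hyperbolic $3$-manifold $M$, slopes of length $L$ on all its cusps, and a closed totally geodesic surface $S$ which compresses in $M(\alpha)$, although $L>2R_i(S)+2+2/L$ for every $i$.}

\pf Let $m\ge2$ be even and $L=2m+2$. Let $\Gamma$ be the principal congruence subgroup of level $L$ in $G=PSL_2(\Z[\sqrt{-1}])$, which is torsion free. Use the $G$-translates of $\{t\ge1\}$ as horoballs, and put $\mu=\mat1101$. The $G$-conjugates of $\mu^{\pm L}$ determine one slope of length $L$ on each cusp of $M$, and $N_\alpha$ is the normal closure of $\mu^L$ in $G$.

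The element $h=\mat{-2}{-1}10$ is parabolic in $PSL_2(\Z)$, so it is conjugate to a power of $\mu$, and $h^L\in N_\alpha$. Therefore
$$g=\mu^Lh=\begin{pmatrix}2m&-1\\1&0\end{pmatrix}$$
satisfies $1\ne g^L\in N_\alpha$. Now $g$ preserves the form
$$f=|x|^2-2m\re(x\bar y)+|y|^2=|x-my|^2-(m^2-1)|y|^2 .$$
Since $m^2-1\equiv3\pmod4$ is not a sum of two rational squares, $f$ defines a closed surface $S$. This surface compresses, because its group contains $g^L$. By (\ref{rad}),
$$2R_i(S)\le2\sqrt{m^2-1}<2m-1/m<L-2-2/L .$$
\done

Finally, the phenomenon found in \cite{L} and \cite{J} occurs in every cusped manifold, for any prescribed slopes, if we allow quasi-Fuchsian surfaces.

\stm{Corollary 6.4.3}{Given finitely many slopes on a cusp of a finite volume hyperbolic $3$-manifold, there is a closed, immersed, quasi-Fuchsian surface which compresses in each of the corresponding surgeries.}

\pf Cooper and Futer \cite[Theorem 1.1]{CF} proved that any two planes in $\Hy$ at positive distance are separated by a lift of a closed quasi-Fuchsian surface. Put the cusp at $\infty$, and take the planes bounded by $|z|=\rho$ and $|z|=2\rho$, where $\rho$ exceeds the lengths of the given slopes. The resulting limit set $\Lambda$ bounds a bounded Jordan domain $\Omega$ containing $\{|z|<\rho\}$. For each of the given translations $\xi$, the domains $\Omega$ and $\Omega+\xi$ overlap, and neither contains the other. So $\Lambda$ meets $\Lambda+\xi$, and Theorem 6.1.1(1) applies. \done

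\begin{thebibliography}{99999}

\bibitem[BFMS]{BFMS} U. Bader, D. Fisher, N. Miller and M. Stover, {\em Arithmeticity, superrigidity, and totally geodesic submanifolds}, Ann. of Math. {\bf 193} (2021), 837--861.

\bibitem[Bt]{Bt} A. Bart, {\em Surface groups in some surgered manifolds}, Topology {\bf 40} (2001), 197--211.

\bibitem[Be]{Be} J. Behrstock, {\em Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. {\bf 10} (2006), 1523--1578.

\bibitem[Bo]{Bo} B. H. Bowditch, {\em Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. {\bf 113} (1993), 245--317.

\bibitem[Ca]{Ca} J. W. S. Cassels, {\em Rational Quadratic Forms}, Academic Press (1978).

\bibitem[CMM]{CMM} M. Clay, J. Mangahas and D. Margalit, {\em Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. {\bf 157} (2021), 1807--1852.

\bibitem[CF]{CF} D. Cooper and D. Futer, {\em Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic $3$-manifolds}, Geom. Topol. {\bf 23} (2019), 241--298.

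\bibitem[CGLS]{CGLS} M. Culler, C. Gordon, J. Luecke and P. B. Shalen, {\em Dehn surgery on knots}, Ann. of Math. {\bf 125} (1987), 237--300.

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel and D. Osin, {\em Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no. 1156.

\bibitem[GMS]{GMS} D. Groves, J. F. Manning and A. Sisto, {\em Boundaries of Dehn fillings}, Geom. Topol. {\bf 23} (2019), 2929--3002.

\bibitem[Ho]{Ho} H. Hopf, {\em \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. {\bf 9} (1937), 303--319.

\bibitem[J]{J} P. Jaipong, {\em Totally geodesic surfaces with arbitrarily many compressions}, Algebr. Geom. Topol. {\bf 11} (2011), 643--654.

\bibitem[L]{L} C. J. Leininger, {\em Compressing totally geodesic surfaces}, Topology Appl. {\bf 118} (2002), 309--328.

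\bibitem[M]{M} C. Maclachlan, {\em Fuchsian subgroups of the groups $PSL_2(\cO_d)$}, LMS Lecture Note Ser. {\bf 112} (1986), 305--311.

\bibitem[MR]{MR} C. Maclachlan and A. W. Reid, {\em Parametrizing Fuchsian subgroups of the Bianchi groups}, Canad. J. Math. {\bf 43} (1991), 158--181.

\bibitem[MS]{MS} S. Mozes and N. Shah, {\em On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 149--159.

\bibitem[Ri]{Ri} R. Riley, {\em A quadratic parabolic group}, Math. Proc. Cambridge Philos. Soc. {\bf 77} (1975), 281--288.

\bibitem[SS]{SS} P. Susskind and G. A. Swarup, {\em Limit sets of geometrically finite hyperbolic groups}, Amer. J. Math. {\bf 114} (1992), 233--250.

\bibitem[T]{T} W. P. Thurston, {\em The Geometry and Topology of $3$-Manifolds}, Princeton lecture notes (1979).

\bibitem[Wu1]{Wu1} Y.-Q. Wu, {\em Incompressibility of surfaces in surgered $3$-manifolds}, Topology {\bf 31} (1992), 271--279.

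\bibitem[Wu2]{Wu2} Y.-Q. Wu, {\em Immersed essential surfaces and Dehn surgery}, Topology {\bf 43} (2004), 319--342.

\bibitem[Wu3]{Wu3} Y.-Q. Wu, {\em Depth of pleated surfaces in toroidal cusps of hyperbolic $3$-manifolds}, Algebr. Geom. Topol. {\bf 9} (2009), 2175--2189.

\end{thebibliography}
\end{document}
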